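\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Transcendence of $p$-adic continued fractions of linear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that a Ruban, Browkin or Schneider continued fraction is transcendental if its sequence of partial quotients has linear complexity and is not ultimately periodic.
Nothing is assumed about the prime, the size of the partial quotients, or the recurrence and frequencies of blocks.
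In particular, every automatic expansion of these three kinds is ultimately periodic or transcendental.
\end{abstract}

\section{Introduction}
The continued fraction of an algebraic number is expected to be either periodic or complicated.
For real numbers, the first results in this direction concern quasi-periodic expansions and are due to Maillet \cite{Maillet} and Baker \cite{Baker}.
Following work of Adamczewski and Bugeaud \cite{AB}, Bugeaud \cite{Bugeaud} proved that for an algebraic number of degree at least three, the number of distinct blocks of $n$ partial quotients grows faster than any multiple of $n$.

The classical continued fractions in $\Q_p$ are those of Schneider \cite{Schneider}, Ruban \cite{Ruban} and Browkin \cite{Browkin}.
Ooto \cite{Ooto} carried Baker's criteria over to Ruban continued fractions, and Longhi, Murru and Saettone \cite{LMS} treated Browkin continued fractions.
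Capuano, Checcoli, Mula and Terracini \cite{CCMT} adapted Bugeaud's method.
Their theorem applies to automatic sequences, provided that the partial quotients are large enough $p$-adically, in terms of the sequence and of the Archimedean growth of the convergents.
Kalitzin and Murru \cite{KM} removed the $p$-adic conditions for palindromic expansions of slow Archimedean growth, and for quasi-periodic expansions with very long repetitions.
These restrictions have a common cause.
The convergents also grow at the Archimedean place, and in Roth's theorem or the Subspace Theorem this loss can exceed the gain from a repetition.
In this paper, we treat all sequences of linear complexity, with no restriction of this kind.

Let $p$ be a prime.
A {\itshape $p$-adic floor function} is a map $s:\Q_p\to\mathbb Z[1/p]$ which is constant on classes modulo $p\mathbb Z_p$ and satisfies $s(0)=0$ and $|x-s(x)|_p<1$.
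It gives an expansion $\alpha=[a_0,a_1,a_2,\ldots]$ by
$$\alpha_0=\alpha,\qquad a_n=s(\alpha_n),\qquad \alpha_{n+1}=\frac1{\alpha_n-a_n}.$$
For $x=\sum c_np^n$, put $s(x)=\sum_{n\le0}c_np^n$.
We obtain the {\itshape Ruban continued fraction} if the digits satisfy $0\le c_n<p$, and the {\itshape Browkin continued fraction} if $p$ is odd and $|c_n|<p/2$.
The {\itshape Schneider continued fraction} of a $p$-adic integer has the form
$$b_0+\cfrac{p^{e_1}}{b_1+\cfrac{p^{e_2}}{b_2+\ddots}}\qquad(1\le b_n<p,\ e_n\ge1\text{ for }n\ge1),$$
and we call the pairs $a_n=(b_n,e_{n+1})$ its partial quotients.

We regard $\mathbf a=a_1a_2\cdots$ as an infinite word, and we denote by $\pi(n)$ the number of its distinct factors $a_{i+1}\cdots a_{i+n}$.
The word has {\itshape linear complexity} if $\pi(n)=O(n)$.
Our main theorem needs only a weaker condition.

\begin{thm}\label{main}
Let $\alpha\in\Q_p$ have an infinite Ruban, Browkin or Schneider continued fraction which is not ultimately periodic.
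Assume that there is a constant $B$ such that, for every $\rho>1$, there are infinitely many $N$ with
\begin{equation}\label{hyp}
\pi(n)\le Bn\qquad\text{for }N\le n\le\rho N .
\end{equation}
Then $\alpha$ is transcendental.
In particular, this holds if the sequence of partial quotients has linear complexity.
\end{thm}

Automatic sequences have linear complexity \cite{Cobham}, so we obtain the following.

\begin{cor}
An automatic Ruban, Browkin or Schneider continued fraction is ultimately periodic or transcendental.
\end{cor}

For example, let $a\ne b$ be any two partial quotients with $|a|_p,|b|_p>1$.
Then the Ruban continued fractions
\begin{gather}
[0,a,b,b,a,b,a,a,b,b,a,a,b,a,b,b,a,\ldots],\label{ex1}\\
[0,\overline a^{\,1},\overline b^{\,2},\overline a^{\,4},\overline b^{\,8},\overline a^{\,16},\ldots]\label{ex2}
\end{gather}
are transcendental.
Here (\ref{ex1}) is the Thue--Morse word.
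In (\ref{ex2}) the exponents count repetitions, and the letters have no frequencies.
The theorem also covers all Sturmian words and all aperiodic codings of interval exchanges, uniquely ergodic or not.

Lagrange's theorem fails for Ruban continued fractions \cite{Ooto}, and most of the earlier criteria leave open the possibility that $\alpha$ is quadratic.
Theorem \ref{main} excludes it.

The proof uses neither Roth's theorem nor the Subspace Theorem.
At a large scale, $\mathbf a$ is built from few blocks, and we regard the matrices of these blocks as the generic point of a variety.
If $\alpha$ is algebraic and irrational, the boundary of this variety has three disjoint parts.
Roughly speaking, the expansion converges to $\alpha$ on the first and to a conjugate of $\alpha$ on the second, and the third is forced by aperiodicity.
A Wronskian argument at a second, much larger scale shows that three parts are too many.

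In Section 2, we reduce the theorem to a statement on products of matrices.
Sections 3, 4 and 5 contain auxiliary results.
In Section 6, we prove Theorem \ref{main} and give two further consequences.
We use heights on ultraproducts in the manner of Ben Yaacov and Hrushovski \cite{BH}.
Lemma \ref{ax} follows the method of Habegger \cite{Habegger}, Proposition \ref{runs} is in the spirit of Mahler's method, and Lemma \ref{measures} is a variant of a theorem of Boshernitzan \cite{Bosh}.
The use of three boundary divisors and of filtered spaces of sections comes from Corvaja and Zannier \cite{CZ} and from Ru and Vojta \cite{RV}.

\section{Rational numbers and products of matrices}

\begin{prop}\label{rational}
The Ruban, Browkin and Schneider continued fractions of a rational number are finite or ultimately periodic.
\end{prop}
\begin{proof}
See \cite{Laohakosol}, \cite{Browkin} and \cite{Bundschuh}, respectively.
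\end{proof}

Fix an embedding $\overline\Q\subset\overline\Q_p$ and a number field $K$.
Let $\mathcal A$ be a finite alphabet.
To each $a\in\mathcal A$ attach a matrix $W(a)=(w_{ij})\in GL_2(K)$ with
\begin{equation}\label{shape}
\det W(a)=\pm1,\qquad |w_{11}|_p>\max(1,|w_{12}|_p),\qquad |w_{21}|_p\le|w_{11}|_p .
\end{equation}
For a finite word $u$, let $W(u)$ be the product of the matrices of its letters.
It again satisfies (\ref{shape}), and its $p$-adic norm $|w_{11}|_p$ is multiplicative in $u$.
A matrix acts on slopes by $t\mapsto(w_{21}+w_{22}t)/(w_{11}+w_{12}t)$.
Under (\ref{shape}), this map sends the closed unit disc into itself and multiplies distances by $|w_{11}|_p^{-2}$.
Hence every infinite word has a {\itshape value} $\lim W(a_1\cdots a_n)(0)$.

\begin{thm}\label{matrix}
Assume that distinct infinite words over $\mathcal A$ have distinct values.
If $\mathbf a$ is not ultimately periodic and satisfies the hypothesis {\rm(\ref{hyp})} of Theorem \ref{main}, then its value lies in $K$ or is transcendental.
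\end{thm}

From now until the end of the proof of this theorem, we suppose that the value $\alpha$ is algebraic and not in $K$.
Fix $\tau\in\operatorname{Gal}(\overline\Q/K)$ with $\tau\alpha\ne\alpha$.
Put
$$v={}^t(1,\alpha),\qquad g_j=W(a_1\cdots a_j).$$
The slope of $g_j^{-1}v$ is the value of $a_{j+1}a_{j+2}\cdots$.
These words are distinct, so
\begin{equation}\label{wedge}
g_i^{-1}v\wedge g_j^{-1}v\ne0\qquad(i\ne j).
\end{equation}
By compactness, two infinite words which first differ at the $t$-th letter have values at distance at least $C^{-t}$.
Here and below, $C$ and $\delta$ denote positive constants which may change from line to line.

\section{Auxiliary results on heights}

Let $\kk\subset\F$ be algebraically closed fields of characteristic zero.
We consider real functions on the set of absolute values of $\F$ which are trivial on $\kk$.
We call a function {\itshape principal} if it is a real linear combination of functions $\log|f|$ with $f\in\F^\times$, {\itshape nef} if it is a maximum of finitely many principal functions, and a {\itshape divisor} if it is a difference of two nef functions.
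Divisors form a vector space which is closed under $\max$ and $\min$.
We write $X_+=\max(X,0)$, and we use the maximum norm for vectors and matrices.

Suppose that the elements $f$ lie in a finitely generated extension $F$ of $\kk$, of transcendence degree $d$.
A divisor with rational coefficients is then a $\Q$-Cartier divisor on a projective model of $F$, whose multiplicity along a prime divisor is its value at the corresponding absolute value.
Nef functions give semiample divisors.
Thus we have intersection numbers $X_1\cdots X_d$ and volumes $\vol(X)$.
Changing the coefficients by $\ep$ changes a divisor by at most $\ep$ times a fixed nef function, so both notions extend by continuity to real coefficients.
We use the following facts.
\begin{enumerate}
\item[(I1)] If $X\ge0$ and the $B_i$ are nef, then $XB_1\cdots B_{d-1}\ge0$. A product with a principal factor vanishes.
\item[(I2)] (Hodge index theorem \cite[\S1.6]{Laz}.) Let $\Theta$ be a product of $d-2$ nef functions, and let $A$ be nef with $A^2\Theta>0$. If $XA\Theta=0$, then $X^2\Theta\le0$.
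\item[(I3)] (Siu's inequality \cite[\S2.2]{Laz}.) If $A$ and $X$ are nef, then $\vol(A)=A^d$ and $\vol(A-X)\ge A^d-dA^{d-1}X$.
\item[(I4)] (\cite[Theorem 2.2]{BDPP}.) A $\Q$-Cartier divisor $X$ is pseudo-effective if $XB_1\cdots B_{d-1}\ge0$ for all ample $B_i$ on all higher models.
\end{enumerate}

A {\itshape height} is a linear form $h$ on divisors which vanishes on principal functions and satisfies $h(X)\ge0$ for $X\ge0$.
Then $h(X)\ge0$ whenever $X$ is pseudo-effective, and in particular whenever $\vol(X)>0$.
By (I3), for nef $X$ and $A$ with $A^d>0$, we have
\begin{equation}\label{siu}
h(X)\le d\,\frac{XA^{d-1}}{A^d}\,h(A).
\end{equation}

Given $f_1,\ldots,f_s\in\F^\times$, the vectors $(\log|f_i|)_i$ fill a finite union of polyhedral cones, the tropical variety of $(f_i)$.
It is cut out by a tropical basis, that is, by finitely many relations among the $f_i$ over $\kk$, in each of which the largest monomial must occur twice \cite[Chapters 2 and 3]{MS}.

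\begin{lem}\label{transfer}
Let $X\ge0$ be a divisor, written as an expression in $f_1,\ldots,f_s$.
Let $c$ run over the nonzero coefficients of a tropical basis.
Specialize the $f_i$ and the $c$ to nonzero elements of any field with an absolute value, preserving the relations of the basis.
Then
$$X\ge-C\sum_c\bigl|\log|c|\bigr|-C',$$
where $C$ and $C'$ depend only on the expression and the basis, and $C'=0$ in the non-Archimedean case.
\end{lem}
\begin{proof}
In each relation, the two largest monomials have the same logarithm up to an error of the stated size.
A vector which satisfies a finite system of homogeneous linear inequalities up to an error $\ep$ lies within $C\ep$ of an exact solution.
So $(\log|f_i|)_i$ is that close to the tropical variety.
Since $X$ is a Lipschitz function of this vector, the lemma follows.
\end{proof}

We say that a divisor $Y$ is {\itshape locally nef} on a set if the set is covered by finitely many sets $\{U_j>0\}$, with $U_j\ge0$ divisors, on each of which $Y$ agrees with a nef function.
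We define {\itshape locally principal} in the same way.
For nonzero vectors put $d(\xi,\xi')=\|\xi\wedge\xi'\|/(\|\xi\|\|\xi'\|)$.

\begin{lem}\label{local}
{\rm(i)} If $X\ge0$ and $Y$ is locally nef on $\{X>0\}$, then $XY\Theta\ge0$ for every product $\Theta$ of $d-2$ nef functions.

{\rm(ii)} The function $\log\|\xi\|-\log\|\xi'\|$ is locally principal on $\{d(\xi,\xi')<1\}$.
\end{lem}
\begin{proof}
For a divisor $E$ with rational coefficients, $E_+$ and $(-E)_+$ are disjoint effective divisors on a suitable model.
By continuity, $E_+(-E)_+\Theta=0$ for all $E$.
So two divisors which are nowhere both nonzero have product zero.

Subdivide the tropical variety into cones on which $X$ and the $U_j$ are linear.
Checking on generators of the cones gives $X\le C\sum U_j$.
Hence $X=\sum X_j$ with $0\le X_j\le CU_j$.
If $Y=Y_j$ on $\{U_j>0\}$ with $Y_j$ nef, then $X_jY\Theta=X_jY_j\Theta\ge0$.
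This proves (i).

Where $|\xi_i|/\|\xi\|>d(\xi,\xi')$, we have $|\xi_i|/\|\xi\|=|\xi_i'|/\|\xi'\|$.
This proves (ii).
\end{proof}

\begin{lem}\label{chain}
Let $A$ be nef with $A^d>0$, and let $0\le Z\le A$, $M\ge1$ and $0\le\eta\le1$.
Assume that
$$Z^2\Theta\ge-M\,ZA\Theta-\eta A^2\Theta$$
for every product $\Theta$ of $d-2$ nef functions.
Then every height satisfies
$$h(Z)\le C\left(\frac{ZA^{d-1}}{A^d}+\eta\right)^{2^{-d}}h(A),$$
where $C$ depends only on $d$ and $M$.
\end{lem}
\begin{proof}
Let $B_1,\ldots,B_{d-1}$ be ample on some model.
Put $\gamma_j=B_1\cdots B_jA^{d-1-j}$ and $\rho_j=Z\gamma_j/A\gamma_j\in[0,1]$.
For $j<d-1$, consider the bilinear form given by $\Theta=B_1\cdots B_jA^{d-2-j}$, scaled so that $A^2=1$, and put $b=AB_{j+1}$.
The divisors $Z-\rho_jA$ and $B_{j+1}-bA$ are orthogonal to $A$.
Their squares are at least $-(\rho_j^2+M\rho_j+\eta)$ and $-b^2$.
By (I2) and the Cauchy--Schwarz inequality,
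$$\rho_{j+1}\le\rho_j+(\rho_j^2+M\rho_j+\eta)^{1/2}.$$
Hence $\rho_{d-1}\le\rho:=C(\rho_0+\eta)^{2^{-d}}$ for all choices of the $B_i$.
For $\ep>0$, the inequality (\ref{siu}) for the height $\gamma_{d-1}$ shows that (I4) applies to every close rational approximation of $(\rho+\ep)A-Z$.
Therefore $h(Z)\le\rho h(A)$.
\end{proof}

Ax's theorem \cite[Theorem 3]{Ax} implies that $\trdeg_{\mathbb C}\mathbb C(y,e^y)\ge s$ for holomorphic germs $y_1,\ldots,y_s$ which are $\Q$-linearly independent modulo constants.

\begin{lem}\label{ax}
Let $h$ be a height with $h(|\log|f||)>0$ for all $f\notin\kk$.
Let $u_1,\ldots,u_t$ be multiplicatively independent modulo $\kk^\times$.
Assume that $h(|\sum\ell_i\log|u_i||)=0$ for all $\ell$ in a subspace $\mathcal N\subset\mathbb R^t$ of codimension $r$.
Then $\trdeg_\kk\kk(u_1,\ldots,u_t)\ge t-r$.
\end{lem}
\begin{proof}
We use induction on $t$, the case $t=0$ being trivial.
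Let $\mathcal Y\subset\mathbb G_m^t$ be the locus of $(u_i)$, of dimension $d\ge1$.
After embedding a field of definition into $\mathbb C$, we regard it as a complex variety.
We identify $\ell$ with $\sum\ell_i\log|u_i|$.

Suppose that the forms $\sum\ell_i\,du_i/u_i$ with $\ell\in\mathcal N$ span the cotangent space of $\mathcal Y$ at a general point.
Choose $\ell^{(1)},\ldots,\ell^{(d)}$ giving a basis.
For rational vectors, the intersection number $|\ell^{(1)}|\cdots|\ell^{(d)}|$ is the integral over $\mathcal Y$ of $\bigwedge_jdd^c\log(e^{\ell^{(j)}}+e^{-\ell^{(j)}})$.
For our real vectors this form is positive at a general point, so the intersection number is positive by Fatou's lemma.
Now (\ref{siu}) with $A=\sum|\ell^{(j)}|$ gives $h(|\log|u_1||)=0$, a contradiction.

Hence a general point of $\mathcal Y$ lies on an analytic germ in $\mathcal Y$ of positive dimension which is contained in a translate of $\exp(\mathcal N^\perp\otimes\mathbb C)$.
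Let $G$ be the smallest subtorus which has a translate containing the germ.
There are countably many subtori, so one $G$ occurs on a Zariski dense set.
Put $r'=\dim(\mathcal N^\perp\cap\operatorname{Lie}G)$.
By Ax's theorem, the Zariski closure of the germ has dimension at least $\dim G-r'$.
So the general fibre of $\mathcal Y\to\mathbb G_m^t/G$ has at least this dimension.
By induction, the image has dimension at least $(t-\dim G)-(r-r')$.
The lemma follows.
\end{proof}

\section{Auxiliary results on words}

We work in ultrapowers, which we denote by a star.
Words, products of matrices and logarithmic Weil heights are formed coordinatewise, and $\st$ denotes the standard part.
For an infinite $N\in{}^*\mathbb N$, a quantity is $O(N)$ if it is at most $xN$ for some real $x$, and $o(N)$ if this holds for every real $x>0$.

A {\itshape scale} is an ultrapower together with an infinite $N$ such that $\pi(n)\le Bn$ whenever $N\le n=O(N)$.
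Scales exist by (\ref{hyp}).
Fix a nonprincipal ultrafilter on the integers $q\ge1$.
If $M_q\to\infty$ are integers, then $(M_qN)_q$ is a scale in the iterated ultrapower, which we call a {\itshape magnification} of $N$.
A scale is {\itshape tight} if there is an integer $C_1$ such that, for every integer $x\ge1$, every factor of length at most $xN$ which occurs at a position $O(N)$ occurs in the prefix of length $C_1xN$.
A magnification of a tight scale is tight with the same $C_1$.

\begin{lem}
There exists a tight scale.
\end{lem}
\begin{proof}
Let $\pi(n;n')$ be the number of factors of length $n$ in the prefix of length $n'$, and put
$$\gamma(N)=\limsup_{x\to\infty}\ \sup_{y\in\mathbb N}\ \st\frac{\pi(xN;yN)}{xN}\in[0,B].$$
Suppose that $N$ is not tight.
For each $q$ there are an integer $x_q$ and a factor $u_q$ of length at most $x_qN$ whose first occurrence is at a position $O(N)$ but ends after $q^2x_qN$.
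Magnify by $M_q=qx_q$.
Fix $x$ and $y$, and let $q$ be large.
At least $(xM_q-x_q)N$ windows of length $xM_qN$ contain the first occurrence of $u_q$.
They are distinct words, since $u_q$ first occurs in them at different places, and none of them occurs in the prefix of length $yM_qN$.
So the magnification lowers $\gamma$ by at least $1$.
This can happen only finitely many times.
\end{proof}

Let $N$ be tight.
Choose $N_0\in[N,2N]$ with $\pi(N_0+1)-\pi(N_0)\le2B$.
We use the reduced Rauzy graph of order $N_0$.
Its {\itshape vertices} are the factors of length $N_0$ which have at least two extensions to the right.
A {\itshape cut} is a position at which an occurrence of a vertex ends.
An {\itshape edge} is the word read between two consecutive cuts, together with its initial vertex.
It is determined by this vertex and its first letter.
We also count $0$ as a cut, and the prefix up to the next cut as an edge.
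There are at most $4B+1$ edges.
Since $\mathbf a$ is not ultimately periodic, each has length at most $N_0+\pi(N_0)=O(N)$.

An edge is {\itshape short} if its length is $o(N)$, and {\itshape long} otherwise.
A {\itshape path} is a succession of edges of total length $O(N)$; it may contain infinitely many short edges.
A {\itshape loop} is a simple closed path of short edges, on which we fix a base vertex.

\begin{lem}\label{short}
A path of short edges has the form $u\,c^ju'$, where $c$ is a loop, $j\ge0$, and $u,u'$ have a bounded number of edges.
\end{lem}
\begin{proof}
A vertex on a loop $c$, regarded as a word, has period $|c|$.
Suppose that a path $u$ of length $o(N)$ leads from a vertex $w$ on $c$ to a vertex $w'$ on a loop $c'$.
In the word $wu$, the prefix $w$ and the suffix $w'$ overlap in more than $|c|+|c'|$ letters.
By the theorem of Fine and Wilf, $wu$ has period $|c|$, so the path runs along $c$.
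A path of short edges which avoids the loops repeats no vertex.
Hence, between its first and last visits to a loop, our path runs along a single loop.
\end{proof}

Write the part of $\mathbf a$ between two consecutive long edges as in Lemma \ref{short}, and call $c^j$ a {\itshape run} if its length is at least $N$.
Divide $\mathbf a$ at both ends of the run or, if there is no run, at the start of the second long edge.
Put $j_c=\lceil N/|c|\rceil$.
If only finitely many long edges occur at positions $O(N)$, divide the final repetition of a loop into runs $c^{j_c}$.
The resulting pieces are the {\itshape tiles}.
They have length at least $\delta N$.
There are only finitely many distinct tiles other than runs.
Indeed, by tightness, two consecutive long edges with no run between them occur with the same intermediate path in a fixed prefix of length $O(N)$.

For a loop $c$, let $\lambda_c$ be the eigenvalue of $W(c)$ with $|\lambda_c|_p>1$.
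A {\itshape pure power} is an element $\lambda_c^j$ with $|j||c|=O(N)$.
Let $\Lambda$ be the group generated by the pure powers, and put $z_c=\lambda_c^{j_c}$.
For a path $u$, put $P(u)=\log\|W(u)\|\ge0$.

A {\itshape frame} consists of a tight scale, algebraically closed $\tau$-stable fields $\kk\subset\F\subset{}^*\overline\Q$, and finitely many $\tau$-invariant heights $h_0,h_1,\ldots$ with sum $h$, such that the following hold.
\begin{enumerate}
\item[(F1)] $\F$ is the algebraic closure of the field $\F^\circ$ generated over $\kk$ by $\Lambda$ and the entries of the matrices of the edges.
\item[(F2)] The elements of $\kk$ have Weil height $o(N)$, and $h_0(X)=\st(N^{-1}\sum_wn_wX(w))$, where $w$ runs over the places of a number field, with the usual normalized weights $n_w$.
\item[(F3)] $h(|\log|f||)>0$ for all $f\in\F\setminus\kk$.
\item[(F4)] $h(P(u))\le C\st(|u|/N)$ for all paths $u$.
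\end{enumerate}
The formula in (F2) defines a height, by Lemma \ref{transfer} and the product formula.
Every tight scale has a frame: take $h=h_0$, and let $\kk$ consist of all elements of height $o(N)$.

Fix a frame.
By (F3) and (F4), the matrices of short edges are defined over $\kk$.
Hence $P(c^j)=|\log|\lambda_c^j||$, and the matrices of all paths are defined over $\F^\circ$.
Let $\mathcal N$ be the space of real linear combinations $\ell$ of the $\log|u|$, $u\in\Lambda$, such that $h(|\ell|)=0$.
For a pure power $u=\lambda_c^j$, approximating $\st(j|c|/N)$ by rationals in (F4) gives
$$\ell_u:=\log|u|-\st(j|c|/N)\log|z_c|\in\mathcal N .$$
So Lemma \ref{ax} applies to elements of $\Lambda$, with $r$ at most the number of loops.

For a finite set $\Lambda_0$ of pure powers containing the $z_c$, let $F_0$ be generated over $\kk$ by $\Lambda_0$ and the entries of the matrices of the edges.
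By Lemma \ref{ax}, the difference between $\trdeg_\kk F_0$ and the rank of $\Lambda_0$ modulo $\kk^\times$ is bounded below.
Choose $\Lambda_0$ so that it is minimal.
Then
\begin{equation}\label{free}
\parbox{0.8\textwidth}{elements of $\Lambda$ which are multiplicatively independent modulo $\kk^\times$ and $\Lambda_0$ are algebraically independent over $F_0$.}
\end{equation}
Fix a maximal family $(u_i)$ of pure powers which are independent in this sense.

Let $T=\sum|\ell|$, where $\ell$ runs over a finite $\tau$-stable set spanning those elements of $\mathcal N$ which involve only $\Lambda_0$.
Put
$$H=\sum_{u\text{ an edge}}P(u)+\sum_c\bigl|\log|z_c|\bigr| .$$
We write $X\lesssim Y$ if $X\le Y+\sum|\ell_i|$ for finitely many $\ell_i\in\mathcal N$.
Thus $\lesssim$ hides an additive term of height zero, and no multiplicative constant.
Such a term is at most $C(T+\sum|\ell_{u_i}|)$, and for $X,Y$ defined over $\overline{F_0}$ it can be taken to be $CT$.
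For every path $u$, we have $P(u)\lesssim C\st(|u|/N)H$.

Let $d=\trdeg_\kk F_0$.
The generators of $F_0$ have their poles bounded by a multiple of $H+T$, so $(H+T)^d>0$.
Let $e$ be maximal with $T^e(H+T)^{d-e}>0$, and put $n=d-e$.
For divisors defined over a finite extension $F$ of $F_0(u_1,\ldots,u_f)$, put
$$\br{X_1\cdots X_n}=\frac{X_1\cdots X_n\,T^e\,|\ell_{u_1}|\cdots|\ell_{u_f}|}{2^f\,[F:F_0(u_1,\ldots,u_f)]}.$$
By the projection formula, this does not depend on $F$.
It is invariant under $\tau$ and under $\operatorname{Aut}(\F/\F^\circ)$.
Products containing $T^{e+1}$ or $|\ell_{u_i}|^2$ vanish, so (I1) holds for the bracket with $\lesssim$ in place of $\le$.
We have $\br{H^n}>0$.
Since $H$ involves a bounded number of functions, $n$ is bounded in terms of $B$.
Moreover $n\ge1$, since otherwise (\ref{siu}) with $A=T$ gives $h_0(H)=0$, whereas the first edge is long.

Put $T_F=T+\sum_{i\le f}|\ell_{u_i}|$ and $D=d+f$.
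There is $\kappa_F>0$ such that, as $M\to\infty$,
\begin{equation}\label{asym}
\begin{split}
(A+MT_F)^D&=\kappa_FM^{D-n}\bigl(\br{A^n}+o(1)\bigr),\\
D\,(A+MT_F)^{D-1}X&=\kappa_FM^{D-n}\bigl(n\br{A^{n-1}X}+o(1)\bigr).
\end{split}
\end{equation}
In particular, for nef $X$ and $A$ with $\br{A^n}>0$, (\ref{siu}) gives
\begin{equation}\label{dom}
h_i(X)\le n\frac{\br{XA^{n-1}}}{\br{A^n}}\,h_i(A).
\end{equation}

\begin{prop}\label{runs}
The matrices of all tiles are defined over $\overline{F_0}$.
\end{prop}
\begin{proof}
Let $\mathbb L$ be generated over $K$ by $\alpha$, $\Lambda$ and the entries of the matrices of the edges.
It lies in a finite extension of ${}^*\Q$.
Hence the valuation $\nu(f)=-\st(N^{-1}\log|f|_p)$ on $\mathbb L$ satisfies Liouville's inequality $\nu(f)\le Ch_0(\log^+|f|)$ for $f\ne0$.
Put $\mathbb L_0=\mathbb L\cap\overline{F_0}$.
By (\ref{free}), the ring $\mathbb L_0[\Lambda]$ is graded by the torsion-free group $\Lambda/(\Lambda\cap\overline{F_0})$.
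Let $\tilde\nu(f)$ be the minimum of $\nu$ on the homogeneous components of $f$.
Then $\tilde\nu$ is a valuation, and $\tilde\nu\le\nu$.

Up to a scalar, the matrix of the $i$-th tile is $U_i\operatorname{diag}(1,\ep_i)U_i'$, where $U_i$ and $U_i'$ are $p$-integral, with unit determinant and with upper right entry of absolute value less than $1$.
For a run $c^j$ we diagonalize $W(c)$, and $\ep_i=\pm\lambda_c^{-2j}$.
For another tile we use the triangular decomposition, and $\ep_i=\pm w_{11}^{-2}$.
Let $s_i$ be the image under $U_i^{-1}$ of the value of the suffix of $\mathbf a$ which starts at the $i$-th tile.
Then
\begin{equation}\label{rec}
s_i=\ep_i\,\frac{\beta_i+\beta_i's_{i+1}}{1+\beta_i''s_{i+1}},\qquad\nu(\ep_i)\ge\delta,
\end{equation}
where $\beta_i,\beta_i',\beta_i''$ belong to a finite set of $p$-integral elements of $\mathbb L_0$.

Suppose that $j$ is the first index with $\ep_j\notin\overline{F_0}$.
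Then $s_j\in\mathbb L_0$, and the $j$-th tile is a run of a loop $c$ which is followed by a long edge.
The suffix after this run differs from $ccc\cdots$ within $o(N)$ letters.
Hence $\nu(s_j/\ep_j)=0$, and so $\nu(\beta_j)=0$.

Let $M$ and then $L$ be large integers, and put $L^*=(M+\nu(\ep_j))L$.
By (\ref{rec}), $s_j$ is a power series in $\ep_j,\ep_{j+1},\ldots$, divisible by $\ep_j$, with first term $\beta_j\ep_j$.
By induction, the coefficient of a monomial of degree $t$ has degree less than $2t$ in the $\beta_i,\beta_i',\beta_i''$.
Let $\Phi$ be $s_j$ minus those terms whose monomial has valuation less than $L^*$.
Then $\nu(\Phi)\ge L^*$.
On the other hand, the component of $\Phi$ which contains $\beta_j\ep_j$ does not contain $s_j$, so that
$$0\le\kappa:=\tilde\nu(\Phi)\le\nu(\ep_j).$$

Let $\mathcal G$ be the finite set consisting of $s_j$, the $\beta_i,\beta_i',\beta_i''$, and the $\ep_i$ of tiles other than runs.
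Let $\mathcal P(t,\rho)$ be the $\Q$-span of the products
$$\prod_{y\in\mathcal G}y^{m_y}\prod_c\lambda_c^{-i_c},\qquad 0\le m_y\le t,\quad 0\le\st(i_c|c|/N)\le t,$$
in which the vector $(i_c)$ is a sum of at most $\rho$ vectors, each of them, up to sign, the exponent vector of some $z_c$ or of some $\ep_i$ of a run occurring in $\Phi$.
We have $\Phi=\sum_{0\le w\le L^*}\Phi_w$ with $w$ integral, $\tilde\nu(\Phi_w)\ge w$ and $\Phi_w\in\mathcal P(C(w+1),\rho_0)$ for some $\rho_0$.
For $0\le i\le L$, let $E_i$ be the image of
$$\sum_{0\le w\le L^*}\mathcal P\bigl(L+C(i+w),\rho+i\rho_0\bigr)\cap\{\tilde\nu\ge w\}$$
modulo $\{\tilde\nu\ge ML+i\kappa\}$.
Multiplication by $\Phi$ gives injections $E_i\to E_{i+1}$.

There is an integer $M'$, independent of $L$, such that $E_L$ is a subquotient of $\mathcal P(M'L,\rho+L\rho_0)$.
This space is contained in a sum of $C(M)$ monomial multiples of $\mathcal P(L,\rho+\rho_1)$, where $\rho_1$ is independent of $\rho$.
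Since $\dim\mathcal P(L,\rho)$ grows at most polynomially in $\rho$, we can choose $\rho$ with $\dim\mathcal P(L,\rho+\rho_1)\le2\dim\mathcal P(L,\rho)$.
If $L>2C(M)$, one of the $L$ injections then has a cokernel of dimension less than $\dim\mathcal P(L,\rho)$.
Hence there are $0\ne f\in\mathcal P(L,\rho)$ and $f'$ with $\tilde\nu(f')\ge0$ and $\tilde\nu(f-\Phi f')\ge ML$.
It follows that $\nu(f)\ge ML$.
But Liouville's inequality gives $\nu(f)\le CL$ with $C$ independent of $M$ and $L$, a contradiction.
\end{proof}

The {\itshape marks} are the ends of the tiles and, inside each run of a loop $c$, the positions at multiples of $j_c|c|$ from its start.
Consecutive marks are at distance at most $CN$.
By Proposition \ref{runs}, $g_j$ is defined over $\overline{F_0}$ for every mark $j$.
For real $0\le x\le y$, let $g(x)=g_j$ for the last mark $j\le xN$, and put
$$P(x,y)=\log\|g(x)^{-1}g(y)\|,\qquad R(x)=\log\|g(x)^{-1}v\|.$$
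Two occurrences of a factor contain the same path, apart from end pieces of length at most $CN$.
Hence the corresponding functions $P$ differ by at most $CH$ in the sense of $\lesssim$.

\section{Auxiliary results on growth}

We keep the frame of Section 4.
Let $k\ge1$ be an integer.
For real $x\ge0$, let $\omega_{k,j}(x)$ be the standard part of the proportion of $i\in[xN,(x+1)N]$ for which the first occurrence of $a_{i+1}\cdots a_{i+kN}$ starts in $[jN,(j+1)N)$.
Only $j\le C_1k$ occur.
The nef function $Q_k(x)=k^{-1}\sum_j\omega_{k,j}(x)P(j,j+k)$ satisfies
\begin{equation}\label{Q}
|kQ_k(x)-P(x,x+k)|\lesssim CH .
\end{equation}
With a large constant $C_2$, put
$$S_k(x)=\int_0^x\Bigl(Q_k(t)+\frac{C_2}kH\Bigr)dt .$$
Cutting $[x,y]$ into intervals of length $k$ and averaging over the offset, we obtain
\begin{equation}\label{S}
P(x,y)\lesssim S_k(y)-S_k(x)+\Bigl(Ck-\frac{y-x}k\Bigr)H .
\end{equation}

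The functions $\omega_{k,j}$ are bounded and Lipschitz.
Let $\Omega$ be the closure of the set of translates of $(\omega_{k,j})_{k,j}$, for locally uniform convergence of each coordinate.
It is a compact metrizable space with a semiflow.
For an invariant probability measure $\mu$ on $\Omega$, put
$$L_\mu^k=\int Q_k\,d\mu+\frac{C_2}kH .$$
This function is nef, and $L_\mu^k\lesssim CH$.
The measure $\mu$ is a weak limit of probability measures on the translates themselves.
We call $x\ge0$ {\itshape $\mu$-random} if its law is such an approximation, chosen after all other parameters.

Taking expectations in (\ref{Q}) and (\ref{S}), we see that $L_\mu^{k'}\lesssim L_\mu^k$ when $k'$ is large in terms of $k$.
We let $k$ run through a sequence along which these functions decrease.
Then their heights and brackets converge as the upper indices tend to infinity, and we denote the limits by omitting the indices.
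If $\mu$ is ergodic, then (\ref{S}) and the ergodic theorem show that, for fixed $k$ and $\mu$-random $x$,
\begin{equation}\label{typ}
P(x,x+y)\lesssim yL_\mu^k\quad\text{with probability tending to $1$ as }y\to\infty .
\end{equation}

\begin{lem}\label{measures}
There are only finitely many ergodic measures $\mu$.
Put $Y^k=\sum_\mu L_\mu^k$.
There is $\delta_0>0$ such that, for fixed $k$ and $y\to\infty$,
$$S_k(y)/y=\sum_\mu c_\mu(y)L_\mu^k+o(1),\qquad 2\delta_0\le c_\mu(y)\le1,$$
where $o(1)$ refers to the coefficients of the $P(j,j+k)$.
In particular, $\delta_0Y^k\lesssim S_k(y)/y\lesssim2Y^k$ for large $y$.
\end{lem}
\begin{proof}
Let $\phi\ge0$ be a continuous function on $\Omega$ which depends on finitely many coordinates over a bounded time.
For large $y$ there is an interval of length $y$ on which the mean of $\phi$ is at least $\int\phi\,d\mu-o(1)$.
By tightness, the values of $\phi$ on this interval are reproduced inside $[0,2C_1y]$.
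Hence every limit of the empirical measures of the intervals $[0,y]$ is at least $\mu/(2C_1)$.
Distinct ergodic measures are mutually singular, so there are at most $2C_1$ of them, and each has weight at least $1/(2C_1)$ in every such limit.
The last assertion follows since $Y^k\ge H/k$.
\end{proof}

\begin{lem}\label{null}
If $n\ge2$ and $\mu$ is ergodic, then $\br{L_\mu^2H^{n-2}}=0$.
\end{lem}
\begin{proof}
We omit the factor $H^{n-2}$ and write $L=L_\mu^k$.
Let $W_1,W_2,W_3$ be the matrices of three consecutive intervals of length $y$ starting at $x$.
Write $P_1=\log\|W_1\|$, $P_{12}=\log\|W_1W_2\|$, and so on, and put
$$X=\bigl(P_{123}-\max(P_{12},P_{23})\bigr)_+\le P_1 .$$
Where $X>0$, the matrices $W_1$, $W_3$ and $W_1W_2W_3$, scaled to norm $1$, have reductions of rank one.
The last reduction has the image of the first and the kernel of the second.
So for suitable columns $\xi_i$ and rows $\eta_i$ of $W_i$, these three matrices are at distance less than $1$ from $\xi_1\eta_1$, $\xi_3\eta_3$ and $\xi_1\eta_3$.
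By Lemma \ref{local} (ii), $P_1+P_3-P_{123}$ is locally the sum of $\log\|\eta_1\|+\log\|\xi_3\|$ and a principal function.
Hence $\br{XP_{123}}\le\br{X(P_1+P_3)}$.

Put $U(x)=P_{123}/y$ and $E(x)=3L-U(x)$.
Call $x$ typical if $P_i\lesssim yL$ for $i=1,2,3$.
For such $x$ we have $0\lesssim E(x)$ and $L-E(x)\lesssim X/y\lesssim L$.
Therefore $\br{(L-E(x))U(x)}\le2\br{L^2}$, that is,
\begin{equation}\label{nullineq}
\br{L^2}\le\br{E(x)(L+U(x))}.
\end{equation}

Let $x$ and $x'$ be independent and $\mu$-random, and let $3y$ belong to our sequence of indices.
The variable $\br{E(x)(L+U(x'))}$ is bounded, and it is nonnegative for typical $x$.
Its expectation is $3\br{(L_\mu^k-L_\mu^{3y})(L_\mu^k+3L_\mu^{3y})}+O(1/y)$.
So by (\ref{typ}) it tends to $0$ in probability as $y\to\infty$ and then $k\to\infty$.
Fix $\ep>0$.
By tightness, every $U(x)$ is within $\ep H$ of one of $O(1/\ep)$ functions.
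Hence $|U(x)-U(x')|\lesssim2\ep H$ with probability at least $\delta\ep$, uniformly in $k$ and $y$.
Thus for some typical $x$ the right-hand side of (\ref{nullineq}) is at most $C\ep$.
The lemma follows.
\end{proof}

We define the {\itshape rank} of the frame as the largest $m\le n$ with $\br{Y^mH^{n-m}}>0$, where $Y^m$ is a product of $m$ factors $Y$.
The next proposition transfers the convergence to $\alpha$ from the $p$-adic place to absolute values which are trivial on $\kk$.

\begin{prop}\label{wall}
The rank $m$ is positive.
For each $0<\ep<1$ there is $\delta>0$ with the following property.
If $k$ is large and $y\ge y_0(k)$, there are ergodic measures $\mu_1,\ldots,\mu_m$ and a divisor $0\le Z\le S_k(y)/y$ such that
$$\br{L_{\mu_1}\cdots L_{\mu_m}H^{n-m}}>0,\qquad\br{ZL^k_{\mu_1}\cdots L^k_{\mu_{m-1}}H^{n-m}}\ge\delta,$$
and such that, wherever $Z>0$,
\begin{equation}\label{good}
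R(x)\le-S_k(x)+\ep S_k(y)\qquad(0\le x\le y).
\end{equation}
\end{prop}
\begin{proof}
We choose $M$, $J$, $1/\ep_1$, $k$, $y$, $M_1$, $M_2$ in this order, each large in terms of $\ep$ and the preceding ones.
Write $S=S_k$.
For $0\le i\le J$, put $x_i=2^iy$, let $\xi_i$ be the first column of $g(x_i)$, and put $\Gamma_i=\log\|\xi_i\|$.
Define
\begin{gather*}
V=\Bigl(\frac{S(y)}y-M\sum_{i=0}^J\frac{S(x_i)-\Gamma_i}{x_i}-M_1T\Bigr)_+,\qquad
\Phi=\frac{\Gamma_J-\log|v\wedge\xi_J|}{x_J},\\
Z_0=\min(V,\Phi),\qquad Z=\Bigl(Z_0-2^{1-J}\frac{S(y)}y\Bigr)_+ .
\end{gather*}
Here $v\wedge\xi_J\ne0$ since $\alpha\notin K$.
All these divisors are defined over a finite extension of $F_0$, whose transcendence degree $d$ does not depend on the parameters.
By (\ref{S}) we have $\Gamma_i\lesssim S(x_i)$, so $0\le Z\le Z_0\le V\le S(y)/y$.

{\itshape Step 1: proof of {\rm(\ref{good})}.}
We work where $V>0$.
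There $T$ is as small a multiple of $H$ as we wish, by the choice of $M_1$, and $H\le kS(y)/y$.
So the errors in $\lesssim$ and the term $CkH$ in (\ref{S}) are negligible compared with $S(y)$.
We also have $S(x_i)-\Gamma_i\le x_iS(y)/(My)$.
By Lemma \ref{measures} and the choice of $M$, both $S(x_i)-\Gamma_i$ and $S(x_{i+1})-\Gamma_{i+1}$ are at most $\ep S(x_i)/5$.
Since $\log|\xi_i\wedge\xi_{i+1}|\le P(x_i,x_{i+1})$, we obtain $\log d(\xi_i,\xi_{i+1})\le-(2-\ep/2)S(x_i)$.
Therefore
\begin{equation}\label{close}
\log d(\xi_0,\xi_J)\le-(2-\ep/2)S(y)<0\qquad\text{where }V>0 .
\end{equation}
Where $Z>0$, we have in addition $\log d(v,\xi_J)=-x_J\Phi\le-2S(y)$.
Hence $v=t\xi_0+v_1$ with $\log|t|=-\Gamma_0$ and $\log\|v_1\|\le-(2-\ep/2)S(y)$.
Thus
$$R(x)\le\max\bigl(P(x,y)-\Gamma_0,\ P(0,x)-(2-\ep/2)S(y)\bigr),$$
and (\ref{good}) follows from (\ref{S}).

{\itshape Step 2: the height of $Z_0$.}
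Evaluate our expressions at the fixed $p$-adic place, divide by $N$, and take standard parts.
Then $T$ vanishes, because $h_0(T)=0$.
The function $P(x,x')$ becomes additive and at least $\delta(x'-x)-C$, and $\Gamma_i=P(0,x_i)$.
Moreover, $S(x)=P(0,x)+O(x/k+k)$ and $\Phi\ge2P(0,x_J)/x_J$.
So the value of $Z_0$ is bounded below by a positive constant.
The numbers involved have bounded degree, so the weight of this place is also bounded below.
The other places contribute at least $-O(1)$ to the sum in (F2).
Hence $h_0(Z_0)\ge\delta_1>0$, where $\delta_1$ is independent of all parameters.

{\itshape Step 3: the square of $Z_0$.}
Put
$$A_1=\sum_{i=0}^J\frac{S(x_i)}{x_i}+\ep_1H,\qquad A=A_1+M_2T,\qquad B_0=M\sum_{i=0}^J\frac{S(x_i)}{x_i}+M_1T .$$
Both $B_0+V=\max(B_0,\ S(y)/y+M\sum\Gamma_i/x_i)$ and $MA-B_0$ are nef.
Hence $Z_0V\Theta\ge-MZ_0A\Theta$ for every product $\Theta$ of $d-2$ nef functions.
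Put $V'=V-Z_0$, so that $0\le V'\le A$.
Where $V'>0$, we have $Z_0=\Phi$, and $\Gamma_0/x_J-\Phi$ is locally principal by (\ref{close}) and Lemma \ref{local} (ii).
Since $\Gamma_0$ is nef and $\Gamma_0/x_J\le2^{-J}A$, Lemma \ref{local} (i) gives
$$V'Z_0\Theta\le V'\Gamma_0\Theta/x_J\le2^{-J}A^2\Theta .$$
Therefore $Z_0^2\Theta\ge-MZ_0A\Theta-2^{-J}A^2\Theta$.

{\itshape Step 4: conclusion.}
Since $h_0(A)\le CJ$, Lemma \ref{chain} and Step 2 give
$$Z_0A^{d-1}/A^d\ge(\delta_1/CJ)^{2^d}-2^{-J}\ge2^{2-J},$$
by the choice of $J$.
Hence $ZA^{d-1}\ge2^{-J}A^d$.
Letting $M_2\to\infty$ and using (\ref{asym}), we obtain
$$\br{ZA_1^{n-1}}\ge2^{-J}\br{A_1^n}.$$
By Lemma \ref{measures}, it follows that
$$\sum_{j=0}^{n-1}\ep_1^{n-1-j}\br{Z(Y^k)^jH^{n-1-j}}\ge\delta_2\ep_1^{n-m},$$
where $\delta_2>0$ is independent of $\ep_1$, $k$ and $y$.
We have $Z\lesssim2Y^k\lesssim CH$.
So the terms with $j\le m-2$ are $O(\ep_1^{n-m+1})$, and the terms with $j\ge m$ tend to $0$ as $k\to\infty$, by the definition of $m$.
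Hence $m\ge1$, and the term with $j=m-1$ is bounded below.
Expanding $(Y^k)^{m-1}$ gives $\mu_1,\ldots,\mu_{m-1}$.
Using $Z\lesssim2Y^k$ once more gives $\mu_m$, since there are finitely many choices and $k$ is large.
\end{proof}

\section{Main results}

\begin{proof}[Proof of Theorem \ref{matrix}]
The ranks of frames are bounded in terms of $B$.
Fix a frame of maximal rank $m$.
We magnify its scale to $N'=(qN)_q$, and we mark the objects attached to $N'$ by a prime.
A cut or a path for $N'$ is a sequence of cuts or paths for $N$.

{\itshape Step 1: a frame at the scale $N'$.}
Let $k(q)\to\infty$ sufficiently slowly.
Take ergodic measures $\mu_1,\ldots,\mu_m$ with $\br{L_{\mu_1}\cdots L_{\mu_m}H^{n-m}}>0$.
There are finitely many such tuples, and we select one in Step 3.
For $1\le j\le m$, define a height on $\F$ by
$$\chi_j^q(X)=\br{X\,L_{\mu_1}^{k(q)}\cdots L_{\mu_{j-1}}^{k(q)}H^{n-j}}.$$
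In the algebraic closure of the ultrapower of $\F^\circ$, let $\kk'$ consist of $0$ and the elements $(f_q)$ with
$$\lim_q\frac1q\Bigl(h_0+\sum_j\chi_j^q\Bigr)\bigl(\bigl|\log|f_q|\bigr|\bigr)=0 .$$
This is an algebraically closed $\tau$-stable field, and it contains the ultrapower ${}^*\kk$ of $\kk$.
Define $\F'$ by (F1).
For a divisor $X$ on $\F'$, given by an expression with coordinates $X_q$, put $h_j'(X)=\lim_q\chi_j^q(X_q)/q$.
By Lemma \ref{transfer}, these are heights.
With the arithmetic height $h_0'$ they form a frame, since (F4) follows from $P(u)\lesssim C\st(|u|/N)H$.

{\itshape Step 2: the new frame has rank $m$.}
Fix $i\le m$ and an integer $t$, and let $x$ be $\mu_i$-random.
By subadditivity, the expectation of the bounded variable $\chi_i^q(P(x,x+tq))/(tq)$ is at least $\br{L_{\mu_1}\cdots L_{\mu_i}H^{n-i}}-o(1)$, and this bracket is positive.
By (\ref{typ}), with probability tending to $1$, each of the $t$ consecutive subintervals of length $q$ has $P\lesssim qL_{\mu_i}^{k(q)}$.
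For $j>i$, we have $\chi_j^q(L_{\mu_i}^{k(q)})\to0$ by Lemma \ref{null}.
Choose a suitable $x$ for each $q$, and use tightness to move the resulting factor to a position $O(N')$.
We obtain an interval $I$ of length $t$ at the new scale such that
$$h_i'(P'(I))\ge\delta t-C,\qquad h_j'(P'(I_1))\le C\quad(j>i,\ I_1\subset I).$$
Take a limit of the empirical measures of these intervals as $t\to\infty$.
By (\ref{Q}) and (\ref{S}), one of its ergodic components gives functions $L_i'^{\,k}$ with
\begin{equation}\label{flag}
h_i'(L_i')>0,\qquad h_j'(L_i')=0\quad(j>i).
\end{equation}

We claim that $j\le n'$ and $\br{L_1'\cdots L_j'H'^{\,n'-j}}'>0$ for all $j\le m$.
Let $j$ be the first index for which this fails, and put $A=H'+M\sum_{i<j}L_i'^{\,k}$.
In the limit $k\to\infty$, we have $\br{A^{n'}}'\ge\delta M^{j-1}$, while $\br{L_j'A^{n'-1}}'\le CM^{j-2}$ by Lemma \ref{null}.
By (\ref{dom}) and (\ref{flag}), $h_j'(L_j')\le C/M$ for all $M$, a contradiction.
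This proves the claim.
So the new frame has rank at least $m$, and by maximality its rank is $m$.

{\itshape Step 3: three disjoint divisors.}
Put $b_0=3C_1$.
By Lemma \ref{measures}, we can fix an integer $G>2b_0$ such that $S_k(2b_0y/G)\lesssim S_k(y)/2$ for every $k$ and all large $y$.
Put $\ep=1/(16G)$.
Let $t$ be a large multiple of $G$, and let $j_b$ be the last mark of the new scale with $j_b\le btN'/G$.
For $b_0<b\le G$, tightness shows that the path from $j_{b-1}$ to $j_b$ has an earlier occurrence, from a cut $i_b$ to a cut $i_b^+$.
Put $R_j=\log\|g_j^{-1}v\|$ and
$$X_b=\min\bigl(R_{i_b}+R_{j_{b-1}},\ R_{i_b^+}+R_{j_b}\bigr),\qquad\Xi=\sum_{b_0<b\le G}(X_b+\tau X_b).$$
The numbers $g_{i_b}^{-1}v\wedge g_{j_{b-1}}^{-1}v$ and $g_{i_b^+}^{-1}v\wedge g_{j_b}^{-1}v$ agree up to sign, and they are nonzero by (\ref{wedge}).
Hence $\Xi$ is bounded below by a principal function, and $h_m'(\Xi)\ge0$.
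Define
$$Z_1=\bigl(\min(-\Xi,-R_{j_G})\bigr)_+,\qquad Z_2=\bigl(\min(-\Xi,-\tau R_{j_G})\bigr)_+,\qquad Z_3=\Xi_+ .$$
Since $R_j+\tau R_j\ge\log|v\wedge\tau v|=0$, no two of these are positive at the same absolute value.

Consider the $q$-th coordinates, and measure positions in units of $N$.
Let $y\ge qt/2$ be the position of $j_G$.
Take $Z$ from Proposition \ref{wall} with $k=k(q)$, and write $S=S_k$.
Where $Z>0$, (\ref{good}) and (\ref{S}) give
\begin{align*}
X_b&\lesssim-S(i_b^+)-S(j_b)+3\ep S(y),\\
\tau X_b&\lesssim S(i_b)+S(j_{b-1})+\ep S(y).
\end{align*}
The second inequality uses only $\tau R_j\le\log\|g_j\|$.
Summing over $b$, we obtain
$$\Xi\lesssim-S(y)+S(j_{b_0})+4G\ep S(y)\lesssim-S(y)/4 .$$
We also have $R_{j_G}\lesssim-S(y)/4$ there.
Hence $yZ/4\lesssim Z_1$ everywhere.
Exchanging the roles of $v$ and $\tau v$ gives $y\,\tau Z/4\lesssim Z_2$.

For each $t$, Proposition \ref{wall} gives the same tuple $(\mu_i)$ for almost all $q$.
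We select a tuple which occurs for infinitely many $t$, and we keep only these $t$.
Then $h_m'(Z_1)$ and $h_m'(Z_2)$ are at least $\delta t$.
Since $h_m'(\Xi)\ge0$, we have $h_m'(Z_3)\ge h_m'((-\Xi)_+)\ge h_m'(Z_1)$.
Thus
\begin{equation}\label{three}
h_m'(Z_i)\ge\delta t\qquad(i=1,2,3).
\end{equation}
Let $\Pi$ be the sum of the $\log\|g_j\|$ over the cuts used above.
Each $Z_i$ is a difference of two nef functions lying between $0$ and $C\Pi$, with $C$ independent of $t$.
By (\ref{S}) and Lemma \ref{measures}, $\Pi\lesssim CtY'^{\,k}$ when $t$ is large in terms of $k$.

{\itshape Step 4: a Wronskian inequality.}
Let $F$ be a finitely generated extension of $\kk'$ inside $\F'^{\circ}$ over which the $Z_i$ are defined.
Let $A\ge0$ be a nef function over $F$, of positive volume, which is bounded by a finite sum of functions $P(u)$ of paths.
We claim that
\begin{equation}\label{wr}
\sum_{i=1}^3\beta_i\,h_m'(Z_i)\le h_m'(A),\qquad\text{where }\beta_i=\int_0^\infty\frac{\vol(A-sZ_i)}{\vol(A)}\,ds .
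\end{equation}

We may assume that $A$ has rational coefficients.
Fix $\eta>0$ and a large, sufficiently divisible integer $b$.
Let $E=\{f\in F:\log|f|\le bA\}$.
A $\kk'$-basis $\mathcal B_i$ of $E$ adapted to the filtration by multiples of $Z_i$ satisfies
$$\sum_{f\in\mathcal B_i}\log|f|\le b\,(A-(\beta_i-\eta)Z_i)\dim E .$$
Let $U_l\subset\kk'$ be the ${}^*\kk$-span of the monomials of degree at most $l$ in the entries of the transition matrices between these bases.
Since $\dim U_l$ grows polynomially, we can choose $l$ with $\dim U_l/\dim U_{l+1}$ close to $1$.
The ${}^*\kk$-space $U_{l+1}\mathcal B_1$, of dimension $\sigma$ say, contains each $U_l\mathcal B_i$.
Hence it has three bases $\Psi_i$ over ${}^*\kk$ with
\begin{equation}\label{bases}
\sum_{\psi\in\Psi_i}\log|\psi|\le\sigma b\,(A-(\beta_i-2\eta)Z_i),\qquad\log|\psi|\le bA\quad(\psi\in\Psi_i).
\end{equation}

For almost all $q$, the $q$-th coordinates are three bases of one $\kk$-space.
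They lie in $\F^\circ(\theta_q)$ for a single element $\theta\in\kk'$, whose degree over the ultrapower of $\F^\circ$ is finite.
By Lemma \ref{transfer}, they satisfy (\ref{bases}) up to an error $\mathcal E_q=C\sum|\log|c_q||$, where $c$ runs over finitely many elements of $\kk'$.
We include in this sum the discriminant and the nonzero coefficients of the minimal polynomial of $\theta$.
Since $\chi_m^q$ is invariant under conjugation over $\F^\circ$, we still have $\chi_m^q(\mathcal E_q)=o(q)$.

For each $k$, the functions $H$, $T$ and $L_\mu^k$ are defined over a finite extension $F_k$ of $F_0$.
Choose a smooth projective model $\mathcal X_k$ of $F_k$ and a basis of the $\kk$-derivations of $F_k$.
We can arrange that $\mathcal X_k$ has a simple normal crossings boundary which contains the poles of these derivations, and the zeros and poles of the elements of $\Lambda_0$ and of those occurring in $H$, $T$ and the $L_\mu^k$.
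For $k=k(q)$, all our data lie in a field $F_q^+$ obtained from $F_k(u_1,\ldots,u_f)$, for some $f$, by adjoining $\theta_q$ and roots of monomials in $\Lambda_0$ and the $u_i$.
Add the derivations $u_i\partial/\partial u_i$, and add the divisors $u_i=0,\infty$ to the boundary of $\mathcal X_k\times(\mathbb P^1)^f$.

Replace the factors $T$ and $|\ell_{u_i}|$ in $\chi_m^q$ by rational approximations, so close that the finitely many values which concern us change by less than $1$.
All factors are then Cartier with real coefficients on a toroidal blow-up of $\mathcal X_k\times(\mathbb P^1)^f$.
So $\chi_m^q(X)$ becomes a nonnegative combination of the values of $X$ at the prime divisors of the normalization of this blow-up in $F_q^+$.
We normalize their absolute values to extend those on the blow-up.

Logarithmic vector fields lift to toroidal blow-ups.
In residue characteristic zero, a bound for $|\partial\psi/\psi|$ on a discretely valued field persists in finite extensions.
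Hence there is a divisor $\Delta_k\ge0$ on $\mathcal X_k$, depending only on $k$, such that each of our derivations satisfies
$$\log|\partial\psi|\le\log|\psi|+\Delta_k\qquad(\psi\in F_q^+)$$
at all prime divisors over the boundary.
At the other prime divisors, the same holds with $1$ in place of $\Delta_k$.
Since $k(q)$ grows slowly, $\chi_m^q(\Delta_{k(q)})=o(q)$.

The elements of a basis $\Psi_i$ are linearly independent over the field of constants $\kk$.
So they have a nonzero generalized Wronskian $\mathcal W$, formed with derivatives of order less than $\sigma$.
Up to a factor in $\kk^\times$, it is the same for the three bases.
We claim that at every prime divisor
\begin{equation}\label{W}
\log|\mathcal W|\le\sigma b\Bigl(A-\sum_i(\beta_i-2\eta)Z_i\Bigr)+\sigma^2\Delta_k+C\mathcal E_q,
\end{equation}
with $C$ independent of $q$.
Over the boundary, at most one $Z_i$ is positive, and we use the basis $\Psi_i$.
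Elsewhere the matrices of paths are regular, so $A$ and the $Z_i$ vanish up to $C\mathcal E_q$.
If $\mathcal E_q=0$ at such a divisor, the extension is unramified and the $\psi$ are regular there, so $\mathcal W$ is regular.
Otherwise $\mathcal E_q$ is bounded below by a positive constant, since the ramification is bounded by the degree of $\theta$, and $C\mathcal E_q$ absorbs the loss from differentiation.
This proves (\ref{W}).
Apply $\chi_m^q$, divide by $q$, and pass to the limit.
Letting $\eta\to0$, we obtain (\ref{wr}).

{\itshape Step 5: the contradiction.}
We now work only in the new frame.
We drop the primes, write $h$ for $h_m'$, and divide $Z_i$ and $\Pi$ by $t$.
We choose $s$, $M$, $k$, $t$, $M'$ in this order, each large in terms of the preceding ones.
Put
$$A_0=H+M(L_1^k+\cdots+L_{m-1}^k),\qquad\deg X=n\frac{\br{XA_0^{n-1}}}{\br{A_0^n}} .$$
By (\ref{flag}), $h(A_0)\le C_3:=h(H)+1$.
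By Step 2, $\br{A_0^n}\ge\delta M^{m-1}$.
Since the rank is $m$, we also have
$$\br{(Y^k)^jA_0^{n-j}}\le CM^{m-j}\qquad(1\le j\le n).$$
In particular, $\deg\Pi\le C$.

Let $F$ be a field of definition for all these divisors, as in (\ref{asym}) and Step 4, and put $A_*=A_0+M'T_F$.
Let $X=X'-X''$, where $X'$ and $X''$ are nonnegative, nef and $\lesssim C(s)Y^k$.
Apply (I3) to $A_*+X'$ and $X''$, and use (\ref{asym}).
By the bounds above, the terms with at least two factors from $X'$ and $X''$ are negligible.
Hence
\begin{equation}\label{vol}
\frac{\vol(A_*+X)}{\vol(A_*)}\ge1+\deg X-O_s(1/M),
\end{equation}
with equality up to $O_s(1/M)$ if $X''=0$.
In particular, $\deg X\ge-1/2$ implies $h(X)\ge-C_3$.

Taking for $X$ a fixed negative multiple of $Z_i$, we see from (\ref{three}) that $\deg Z_i$ is bounded below by a positive constant.
So $s_i=s\deg\Pi/\deg Z_i$ is bounded in terms of $s$.
Taking $X=s_iZ_i-s\Pi$, we obtain
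$$s_ih(Z_i)\ge sh(\Pi)-C_3 .$$
Now apply (\ref{wr}) to $A=A_*+s\Pi$.
Integrating (\ref{vol}) over $[0,s_i]$ gives
$$\beta_i\ge s_i\,\frac{1+\frac12s\deg\Pi-O_s(1/M)}{1+s\deg\Pi+O_s(1/M)}\ge\frac{s_i}2 .$$
Therefore
$$\tfrac32\bigl(sh(\Pi)-C_3\bigr)\le sh(\Pi)+C_3,$$
that is, $sh(\Pi)\le5C_3$.
But $h(\Pi)\ge h(Z_1)/C\ge\delta$ by (\ref{three}), with $\delta$ independent of $s$.
This is impossible for large $s$, and Theorem \ref{matrix} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{hyp}), only finitely many distinct partial quotients occur.
For Ruban and Browkin continued fractions, take $K=\Q$ and $W(a)=\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$.
For Schneider continued fractions, take $K=\Q(\sqrt p)$ and $W(b,e)=p^{-e/2}\left(\begin{smallmatrix}b&p^e\\1&0\end{smallmatrix}\right)$.
These matrices satisfy (\ref{shape}), and distinct words have distinct values by the uniqueness of the expansions.
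The value of $\mathbf a$ is $\alpha-a_0$ in the first case and $(\alpha-b_0)p^{-e_1}$ in the second.
Since $K\cap\Q_p=\Q$, Theorem \ref{matrix} shows that $\alpha$ is rational or transcendental.
By Proposition \ref{rational}, it is not rational.
\end{proof}

The same argument, without its last sentence, applies to every floor function.

\begin{thm}
Let $s$ be any $p$-adic floor function.
If the expansion of $\alpha\in\Q_p$ with respect to $s$ is infinite, is not ultimately periodic, and has linear complexity, then $\alpha$ is rational or transcendental.
\end{thm}

We can also return to quasi-periodic expansions.
In \cite[Theorem 4.2]{Ooto}, the following is proved with $4$ in place of $1$, and with the conclusion that $\alpha$ is quadratic or transcendental.

\begin{cor}
Let
$$\alpha=[a_0,\ldots,a_{n_0-1},\overline{U_0}^{\,\lambda_0},\overline{U_1}^{\,\lambda_1},\overline{U_2}^{\,\lambda_2},\ldots]$$
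be a Ruban continued fraction which is not ultimately periodic, where the block $U_i$ is repeated $\lambda_i$ times.
Assume that the lengths of the $U_i$ and the numbers $|a_n|_p$ are bounded.
If $\liminf_{i\to\infty}\lambda_i/\lambda_{i-1}>1$, then $\alpha$ is transcendental.
\end{cor}
\begin{proof}
There are finitely many distinct blocks $U_i$.
The repetitions with $\lambda_i\le n$ lie in a prefix of length $O(n)$.
A factor of length $n$ which starts after this prefix meets at most two repetitions, so there are $O(n)$ such factors.
Hence $\pi(n)=O(n)$, and Theorem \ref{main} applies.
\end{proof}

\begin{rem}
Let $\alpha$ be algebraic, with an infinite expansion which is not ultimately periodic.
By Theorem \ref{main}, for every $B$ there is $\rho$ such that each interval $[N,\rho N]$ with $N$ large contains an $n$ with $\pi(n)>Bn$.
In the real case, Bugeaud \cite{Bugeaud} proves that $\pi(n)/n\to\infty$.
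We do not obtain this stronger statement, because our proof uses two scales.
\end{rem}

\end{document}
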